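\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}\newcommand{\one}{\mathbf1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{The $L^1$ return times theorem at zero frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Does Bourgain's return times theorem remain true when the target is visited with frequency zero? We answer this question, at the $L^1$ endpoint, for infinite measure preserving systems with a full-branch Gibbs--Markov first-return map and a regular return tail. Let $\tau$ be the return time and put $\eps(t)=t\,m(\tau>t)/\int\min(\tau,t)\,dm$. If $\eps$ is bounded by a negative power of $\log t$, then the return times of almost every orbit satisfy the pointwise ergodic theorem in every probability-preserving system, for every integrable function. If $\eps$ is comparable to a monotone function and has no such bound, they are strongly sweeping out. For Pomeau--Manneville maps the $L^1$ theorem therefore holds exactly when $\alpha\le1$, and the sums of the partial quotients of almost every real number form an $L^1$-good sequence of density zero. Logarithmic averages converge for all integrable functions whenever $\tau$ has a finite moment of positive order. Good and sweeping-out orbits both have full Hausdorff dimension inside a single level of the macroscopic return-time spectrum.
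\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Zero frequency, clustering, and universal sampling}
Let $T$ be a conservative ergodic transformation preserving a $\sigma$-finite measure $\mu$ on $X$, and let $0<\mu(Y)<\infty$. For $y\in Y$ write
\[
 R(y,Y)=\{n\ge1:T^ny\in Y\}=\{t_1<t_2<\cdots\},\qquad N_y(t)=\#\{k\ge1:t_k\le t\}.
\]
We ask whether these times are distributed well enough to sample every other dynamical system. An increasing sequence $(t_k)$ is \emph{$L^1$-good} if
\begin{equation}\label{eq:avg}
 \frac1n\sum_{k=1}^n g(S^{t_k}\omega)
\end{equation}
converges almost everywhere for every probability-preserving system $(\Omega,\nu,S)$ and every $g\in L^1(\nu)$. It is \emph{strongly sweeping out} if every invertible aperiodic system on a standard probability space has sets $B$ of arbitrarily small measure for which the averages of $\one_B$ have upper limit one and lower limit zero almost everywhere.

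When $\mu$ is finite, Bourgain's return times theorem \cite{BFKO} says that $R(y,Y)$ is $L^1$-good for almost every $y$. The maximal inequality is then automatic, because positive frequency lets one dominate \eqref{eq:avg} by Birkhoff averages. When $\mu$ is infinite, the frequency is zero and $N_y(t)$ has no almost sure asymptotic \cite{Aaronson}. Li \cite{Li} recently studied zero-frequency return-time sets through the macroscopic intermediate dimensions of Li and Xi \cite{LX}. He classified their spectra and computed the Hausdorff dimensions of the corresponding sets of initial points. Those results measure how large a return-time set is at each scale. They leave open whether it can be used for sampling.

The closest earlier work concerns random sampling. Lacey, Petersen, Rudolph and Wierdl \cite{LPRW} treated sums of independent steps in the finite-mean setting, for $g\in L^p$ with $p>1$. Lema\'nczyk, Lesigne, Parreau, Voln\'y and Wierdl \cite{LLPVW} characterized universal \emph{norm} convergence along Birkhoff sums of arbitrary functions. Their results show that even this can fail without some assumption on the system. Pointwise theorems at density zero are known for independently selected integers \cite{Bourgain}, for visits to shrinking targets (see \cite{DMS} and its references), and for integer Cantor sets \cite{BIK}. The space $L^1$ is more delicate. The theorem fails there for the squares \cite{BM}, while it holds for independent selectors that are not too sparse \cite{LaV,BCK}. We know of no earlier pointwise theorem for the typical returns to a fixed target in infinite measure.

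What separates this problem from that of independent selectors is clustering. The pair correlation of an independently selected set is singular only at the origin. For a return-time set it is of order $1/L(|z|)$ at distance $z$, where $L$ is the truncated mean return time, so the singularity is spread over an unbounded range of scales. As in \cite{Christ,STW,LaV}, we play an $L^2$ estimate against a bound for an exceptional set. However, we split a function according to its \emph{potential} for the kernel $1/L$, rather than by its size or its mass on intervals. The exceptional set is then the sum of the return-time set and a set of large potential. For a fixed set, the expected size of such a sum is governed by capacity \cite{Spitzer}. Here the set may depend on the orbit, and the main step is a capacity estimate which holds almost surely for all these sets at once.

\subsection{Main results}
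Normalize $\mu(Y)=1$. Let $m=\mu|_Y$, let $\tau$ be the first-return time, and let $F=T^\tau$. We make one structural assumption.
\par\smallskip
\noindent\textbf{(GM)} Up to null sets, $F$ is the shift on $Y=\mathcal A^{\N}$ for a countable alphabet $\mathcal A$, and $\tau$ depends only on the first letter. The inverse branches $\psi_a(y)=ay$ satisfy $m(\psi_aB)=\int_BJ_a\,dm$, where $J_a>0$ and $\sup_a\Lip(\log J_a)<\infty$. The metric is $\vartheta^{s}$, with $0<\vartheta<1$ and $s$ the length of the common prefix.
\par\smallskip
\noindent For $t\ge1$ define
\[
 L(t)=\int\min(\tau,t)\,dm,\qquad \eps(t)=\frac{t\,m(\tau>t)}{L(t)}\in[0,1],
\]
and put $L(t)=1$ for $0\le t\le1$. The measure $\mu$ is infinite exactly when $L$ is unbounded. Write $\mathcal I$ for the $\sigma$-algebra of $S$-invariant sets.

The first theorem is the return times theorem at zero frequency. In it, the exceptional set of $y$ does not depend on $S$ or $g$.

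\begin{maintheorem}[Section~\ref{sec:max}]\label{main:good}
Assume \textup{(GM)} and
\begin{equation}\tag{D}\label{eq:D}
 \eps(t)=O\bigl((\log t)^{-\gamma}\bigr)\quad\text{for some }\gamma>0.
\end{equation}
Then $R(y,Y)$ is $L^1$-good for almost every $y\in Y$. More generally, let $f\in L^1(\mu)$. For almost every $y\in Y$, every probability-preserving system $(\Omega,\nu,S)$ and every $g\in L^\infty(\nu)$, the ratios
\begin{equation}\label{eq:ratio}
 \frac1{N_y(t)}\sum_{i=1}^tf(T^iy)\,g(S^i\omega)
\end{equation}
converge almost everywhere. If $f$ is bounded and vanishes outside $Y$, this holds for every $g\in L^1(\nu)$. If the values of $\tau$ have greatest common divisor one, the limit is $\int f\,d\mu\cdot\E_\nu(g\mid\mathcal I)$.
\end{maintheorem}

The second theorem shows that \eqref{eq:D} is the exact threshold for regular tails.

\begin{maintheorem}[Section~\ref{sec:sweep}]\label{main:bad}
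Assume \textup{(GM)} and
\begin{equation}\label{eq:div}
 \int_1^\infty\eps(t)^r\,\frac{dt}t=\infty\qquad\text{for every }r\ge1.
\end{equation}
If $0<\mu(Y')<\infty$, then $R(y,Y')$ is strongly sweeping out for almost every $y\in Y$.

Consequently, if $\eps$ is comparable to a monotone function for large $t$, then $R(y,Y)$ is almost surely $L^1$-good when \eqref{eq:D} holds, and almost surely strongly sweeping out otherwise.
\end{maintheorem}

For example, the tail $m(\tau>t)\asymp t^{-1}\exp((\log t)^\beta)$ is good for every $0<\beta<1$, whereas $t^{-1}\exp(\log t/\log\log t)$ is sweeping out. The integrals in \eqref{eq:div} are those which govern strong laws for trimmed sums \cite{AN}. See \cite{CS} for almost sure results on the empirical measures of intermittent maps in this critical range.

Beyond the threshold, convergence is restored by logarithmic averaging, in the spirit of the second-order ergodic theorems of \cite{ADF}. No regularity of the tail is needed.

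\begin{maintheorem}[Section~\ref{sec:max}]\label{main:log}
Assume \textup{(GM)} and $\int\tau^\eta\,dm<\infty$ for some $\eta>0$. For almost every $y\in Y$, every probability-preserving system $(\Omega,\nu,S)$ and every $g\in L^1(\nu)$,
\[
 \frac1{\log n}\sum_{k=1}^n\frac{g(S^{t_k}\omega)}k
\]
converges almost everywhere.
\end{maintheorem}

These three theorems settle the question for the whole Pomeau--Manneville family (Corollary~\ref{cor:pm}). The last result shows that the macroscopic spectrum cannot detect the transition. It concerns the interval systems of \cite[Section~3.1]{Li}, which have one full inverse branch $\psi_n$ for each return length $n$ and satisfy the geometric conditions (G1), (G2) stated there. Let $\Lambda$ be the limit set. Let $\mathscr E$ be the set of its points with visit frequency zero whose return-time set has all macroscopic intermediate dimensions equal to one.

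\begin{maintheorem}[Section~\ref{sec:dim}]\label{main:dim}
Suppose that $-\log\inf|\psi_n'|\le Cn^\delta$ for some $\delta<1$. Then the points of $\mathscr E$ with $L^1$-good return times form a set of Hausdorff dimension $\dim_H\Lambda$, and so do the points of $\mathscr E$ with strongly sweeping out return times.
\end{maintheorem}

\subsection{Organization}
Section~\ref{sec:renewal} contains the regeneration construction and the renewal estimates. Section~\ref{sec:geom} proves three almost sure properties of return-time sets, including the uniform capacity estimate. Section~\ref{sec:max} derives the maximal inequalities and Theorems~\ref{main:good} and~\ref{main:log}. Section~\ref{sec:sweep} proves Theorem~\ref{main:bad}, and Section~\ref{sec:dim} treats intermittent maps and Hausdorff dimension.

\medskip
\noindent\textbf{Asymptotic notation.} The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the letters $c,C$ refer to positive constants that depend only on the fixed data. We write $e(\xi)=e^{2\pi i\xi}$, $s\wedge t=\min(s,t)$, and $\|\xi\|$ for the distance from $\xi$ to $\Z$. Intervals in $\Z$ are sets of consecutive integers, $|\cdot|$ is cardinality, and $3I$ is the union of $I$ and its two adjacent translates. A finitely supported $\sigma:\Z\to\mathbb R$ acts by $\sigma f(x)=\sum_t\sigma(t)f(x+t)$.

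\section{Regeneration and renewal estimates}\label{sec:renewal}
Write $y=(a_1,a_2,\dots)$, $\tau_k=\tau(a_k)$ and $t_0=0$, so that $t_k=\tau_1+\dots+\tau_k$. The function
\[
 U(t)=t/L(t)\qquad(t\ge1)
\]
is nondecreasing and tends to infinity.

\subsection{Regeneration}
The following splitting is standard; compare \cite{Korepanov}.

\begin{lemma}\label{lem:regen}
There are $p\in(0,1)$, $C_0\ge1$, and a class $\mathcal D\ni1$ of probability densities on $(Y,m)$, all lying between $C_0^{-1}$ and $C_0$, with the following property. For each $h\in\mathcal D$ there is a process $(a_k,c_k,h_k)_{k\ge1}$ in $\mathcal A\times\{0,1\}\times\mathcal D$, with $h_0=h$, law $\PP_h$ and natural filtration $(\G_k)$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item given $\G_k$, $k\ge0$, the continuation has law $\PP_{h_k}$, and $F^ky$ has law $h_km$;
\item $c_k$ is independent of $\G_{k-1}\vee\sigma(a_k)$ and equals $1$ with probability $p$, in which case $h_k=1$.
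\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_0>0$ bound all $\Lip(\log J_a)$. Put $B=2D_0/(1-\vartheta)$ and $B'=D_0+\vartheta B<B$. Let $\mathcal D$ consist of the positive probability densities with $\Lip(\log h)\le B$, and let $C_0=e^B$. If $y$ has law $hm$, then given $a_1=a$ the point $Fy$ has a density $h^a$ proportional to $J_a\cdot h\circ\psi_a$. Thus $\Lip(\log h^a)\le B'$ and $h^a\ge e^{-B'}$. Choose $p>0$ with $B'\le B(1-pe^{B'})$. Then $\widetilde h^a=(h^a-p)/(1-p)$ belongs to $\mathcal D$.

Given $h_{k-1}$, choose $a_k=a$ with probability $\int_{[a]}h_{k-1}\,dm$, and toss $c_k$ independently. Put $h_k=1$ if $c_k=1$, and $h_k=\widetilde h_{k-1}^{\,a}$ otherwise. Since $h^a=p+(1-p)\widetilde h^a$, induction on the length of a cylinder shows that $y$ has law $hm$ under $\PP_h$. The other assertions hold by construction.
\end{proof}

We work under $\PP=\PP_1$, so that $y$ has law $m$. Conditioning on the first $c_l=1$ after index $i$ and using the invariance of $m$, we get
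\begin{equation}\label{eq:mix}
 \Bigl|\E[\Theta(F^ky)\mid\G_i]-\int\Theta\,dm\Bigr|\le2\|\Theta\|_\infty(1-p)^{k-i}\qquad(k\ge i).
\end{equation}
Let $\varsigma=\varsigma_1<\varsigma_2<\cdots$ be the indices with $c_k=1$. The differences $t_{\varsigma_{i+1}}-t_{\varsigma_i}$ are independent copies of $W=t_\varsigma$ under $\PP$. Put $\Phi(\xi)=\E e(\xi W)$.

Until the end of Section~\ref{sec:max} we assume that the values of $\tau$ have greatest common divisor one. If it is $d$, one replaces $\tau$ by $\tau/d$ and $S$ by $S^d$, which preserves all hypotheses. Since $W$ takes every value of $\tau$ with positive probability,
\begin{equation}\label{eq:aper}
 |1-\Phi(\xi)|\ge\E(1-\cos2\pi\xi W)\gtrsim\|\xi\|^2.
\end{equation}

\subsection{Exponential sums}
Suppose that $\int\tau^\eta\,dm<\infty$ with $0<\eta\le1$, and put $q_0=2/\eta$. Then $\PP(t_n>n^{q_0})\le n^{-2}\E t_n^\eta\lesssim1/n$. Hence, almost surely,
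\begin{equation}\label{eq:poly}
 t_{2^j}\le2^{q_0j}\quad\text{for all large }j.
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $w$ be the indicator of a cylinder, or $w=1$. Almost surely, for all large $n$,
\[
 \sup_\xi\|\xi\|^2\Bigl|\sum_{k=1}^nw(F^ky)e(\xi t_k)\Bigr|\le n^{2/3}.
\]
\end{lemma}
\begin{proof}
We first show that, uniformly in $h\in\mathcal D$ and $N$,
\begin{equation}\label{eq:wald}
 \Bigl|\E_h\sum_{k=0}^Nw(F^ky)e(\xi t_k)\Bigr|\lesssim\|\xi\|^{-2}.
\end{equation}
Up to an error bounded in $L^1$, the sum extends over the complete blocks $\varsigma_i\le k<\varsigma_{i+1}$ with $\varsigma_i\le N$. Conditioning at $\varsigma_i$, the expectation of this modified sum is
\[
 Z\cdot\E\sum_{0\le k<\varsigma}w(F^ky)e(\xi t_k),\qquad Z=\E_h\sum_{i:\,\varsigma_i\le N}e(\xi t_{\varsigma_i}).
\]
The second factor is at most $1/p$ in modulus. Also $(\Phi(\xi)-1)Z$ is the expectation of the telescoping sum of the terms $e(\xi t_{\varsigma_{i+1}})-e(\xi t_{\varsigma_i})$, so $|Z|\le2/|1-\Phi(\xi)|$. Now \eqref{eq:wald} follows from \eqref{eq:aper}.

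Let $w$ depend on $q$ letters, and call the sum in the lemma $\Sigma_n(\xi)$. By \eqref{eq:wald}, the martingale $\E[\Sigma_n(\xi)\mid\G_i]$, $0\le i\le n+q$, has initial value and increments $O_q(\|\xi\|^{-2})$. Azuma's inequality gives $\PP(\|\xi\|^2|\Sigma_n(\xi)|>\frac12n^{2/3})\le Ce^{-cn^{1/3}}$. Apply this on a grid of mesh $n^{-q_0-1}$ and use the Borel--Cantelli lemma. By \eqref{eq:poly}, the function $\|\xi\|^2\Sigma_n(\xi)$ has Lipschitz constant $O(n^{q_0+1})$ for large $n$, so the bound extends to all $\xi$.
\end{proof}

\subsection{Regularity of the renewal sequence}
Assume now \eqref{eq:D}, with $\gamma\le1/2$ without loss of generality. Since $\log(L(t)/L(s))=\int_s^t\eps(v)\,dv/v$, and $x^{1-\gamma}-x'^{\,1-\gamma}\le x^{-\gamma}(x-x')$ for $0<x'\le x$,
\begin{equation}\label{eq:slow}
 \log\frac{L(t)}{L(s)}\lesssim\frac{\log(t/s)}{(1+\log t)^{\gamma}}\qquad(1\le s\le t).
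\end{equation}
In particular $L(t)/L(s)\le C_a(t/s)^a$ for every $a>0$. We use this freely to sum over dyadic scales. It also gives $\int\tau^{1/2}\,dm<\infty$, so \eqref{eq:poly} holds with $q_0=4$.

Put $u_h(x)=\PP_h(x\in\{t_k:k\ge1\})$ and $u=u_1$. Then $u_h\asymp u$, and $u_h(x)=0$ for $x\le0$. The order of $u$ is given by the strong renewal theorem (see \cite{Uchiyama} for independent steps). We also need a quantitative bound on its increments.

\begin{lemma}\label{lem:renewal}
There is $x_0\ge1$ such that, for all $h\in\mathcal D$ and $x,s\ge1$,
\[
 u_h(x)\lesssim\frac1{L(x)},\qquad u(x-1+x_0)\gtrsim\frac1{L(x-1)},\qquad
 |u_h(x+s)-u_h(x)|\lesssim\frac{(s/x)^{3/4}}{L(x)}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. The law of $W$.} For $i\le k$, Lemma~\ref{lem:regen} gives $\E_h[\tau_i\wedge t;\ \varsigma=k]\lesssim(1-p)^{k}L(t)$. Summing over $i$ and $k$,
\begin{equation}\label{eq:blocktail}
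 \E_h[\varsigma\,(t_\varsigma\wedge t)]\lesssim L(t).
\end{equation}
As $W\ge\tau_1$, the function $L_W(t)=\E(W\wedge t)$ is comparable to $L(t)$. If $W>t$, then $\tau_i>t/(2i^2)$ for some $i\le\varsigma$. Hence
\[
 \frac{t\,\PP(W>t)}{L(t)}\lesssim\sum_{i\ge1}(1-p)^i\,\frac{t\,m(\tau>t/(2i^2))}{L(t)}\longrightarrow0,
\]
because the last fraction is at most $2i^2$ and tends to zero for each $i$. So $L_W$ is slowly varying. For small $\xi>0$ and $t=1/(4\xi)$,
\[
 \E\sin2\pi\xi W\ge t^{-1}\bigl(L_W(t)-2t\,\PP(W>t)\bigr)\gtrsim1/U(t).
\]
Together with \eqref{eq:aper} and the bound $|e(\xi W)-1|\lesssim1\wedge|\xi|W$, this yields
\begin{equation}\label{eq:Phi}
 |1-\Phi(\xi)|\gtrsim\frac1{U(1/\|\xi\|)},\qquad \Bigl|\Phi\Bigl(\xi+\frac1{2x}\Bigr)-\Phi(\xi)\Bigr|\lesssim\frac1{U(x)}.
\end{equation}

\emph{Step 2. The renewal sequence of $W$.} Let $u_W(x)$ be the probability that a random walk with step $W$, started at zero, visits $x$. With $G=1/(1-\Phi)$,
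\[
 u_W(x+s)-u_W(x)=\int_0^1G(\xi)\bigl(e(-s\xi)-1\bigr)e(-x\xi)\,d\xi.
\]
To justify this, give the $i$th step weight $r^i$ and let $r\uparrow1$. Dominated convergence applies because $|1-r\Phi|\ge\frac12|1-\Phi|\gtrsim\|\xi\|$.

Let $s\le x$. Take a partition of unity $(\beta_\lambda)$, $\lambda=1,2,4,\dots$, with $\beta_\lambda$ supported in $1/(8\lambda)\le\|\xi\|\le1/\lambda$ and $\Lip\beta_\lambda\lesssim\lambda$. The $x$th Fourier coefficient of a function is at most the $L^1$ distance to its translate by $1/(2x)$. For $\lambda\le x/100$, \eqref{eq:Phi} therefore gives
\[
 \Bigl|\int G\beta_\lambda\,e(-x\xi)\,d\xi\Bigr|\lesssim\frac1\lambda\Bigl(\frac{U(\lambda)^2}{U(x)}+\frac{\lambda U(\lambda)}x\Bigr)\lesssim\frac{(\lambda/x)^{3/4}}{L(x)}.
\]
If $\lambda\le s$, use this bound at $x$ and at $x+s$. If $\lambda>s$, then on the relevant set the factor $e(-s\xi)-1$ has size $O(s/\lambda)$ and Lipschitz constant $O(s)$, so including it multiplies the bound by $O(s/\lambda)$. The pieces with $\lambda>x/100$ contribute $O(s/(\lambda L(\lambda)))$ each, by absolute values. Summing over $\lambda$,
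\begin{equation}\label{eq:uW}
 |u_W(x+s)-u_W(x)|\lesssim(s/x)^{3/4}/L(x)\qquad(s\le x).
\end{equation}
Karamata's Tauberian theorem gives $\sum_{x\le t}u_W(x)\sim t/L_W(t)$ \cite[Section~8.6]{BGT}. So for each fixed $\delta>0$, the mean of $u_W$ over $[x,(1+\delta)x]$ is asymptotic to $1/L_W(x)$. Taking $\delta$ small in \eqref{eq:uW} shows that $u_W(x)\asymp1/L(x)$ for large $x$. Since $u\ge u_W$ on $\N$, the lower bound in the lemma follows.

\emph{Step 3. Passage to $u_h$.} Let $v_h(x)=\PP_h(x\in\{t_1,\dots,t_\varsigma\})$, and let $r_h$ be the law of $t_\varsigma$ under $\PP_h$. Then
\[
 u_h=v_h+(r_h*v_1)*u_W.
\]
The measures $v_h$ and $r_h*v_1$ have mass $1/p$. By \eqref{eq:blocktail}, their mass beyond $x/2$ is $O(L(x)/x)=O(x^{-3/4}/L(x))$. Splitting the convolution at $x/2$ gives the upper bound for $u_h$, and the increment bound for $s\le x/2$. For larger $s$, the increment bound follows from the upper bound.
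\end{proof}

\section{Almost sure geometry of return-time sets}\label{sec:geom}
We continue to assume \eqref{eq:D}. Let $b_j$ be the least integer with $U(b_j)\ge2^j$. When $j$ is fixed, write
\[
 n=2^j,\qquad b=b_j,\qquad K=\exp(j^\gamma),\qquad\rho=\lceil b/K\rceil.
\]
Then $n\le U(b)\le2n$ and $\log b\asymp j$. By \eqref{eq:slow},
\begin{equation}\label{eq:flat}
 L(b/K^2)\asymp L(b).
\end{equation}
Every power of $j$ is $K^{o(1)}$. Put
\[
 R_j=\{t_1,\dots,t_n\},\qquad E_j=\{t_0,\dots,t_n\}+\{0,\dots,b-1\},\qquad\phi=\rho^{-1}\one_{\{0,\dots,\rho-1\}},
\]
\[
 \sigma_j=n^{-1}\one_{R_j},\qquad\sigma_j^\flat=\sigma_j*\phi,\qquad\sigma_j^\sharp=\sigma_j-\sigma_j^\flat.
\]
All three kernels are supported in $E_j$. The word \emph{eventually} will mean almost surely for all large $j$, with non-random implied constants.

\subsection{The coarse scale}
A few excursions may be much longer than $b$. The first lemma shows that they only cut $R_j$ into boundedly many pieces.

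\begin{lemma}\label{lem:coarse}
Eventually $\sum_{k\le n}\tau_k\wedge b\lesssim b$, each of the sets $E_j$ and $E_j-E_j$ is covered by $O(1)$ intervals of length $b$, and $\sigma_j^\flat\lesssim b^{-1}\one_{E_j}$.
\end{lemma}
\begin{proof}
Put $Z_k=(\tau_k\wedge b)/b$. Since
\[
 \int(\tau\wedge b)^2\,dm\le1+2L(b)\int_1^b\eps(t)\,dt\lesssim j^{-\gamma}bL(b),
\]
we have $\E[Z_k\mid\G_{k-1}]\le C_0/n$ and $\E[Z_k^2\mid\G_{k-1}]\lesssim j^{-\gamma}/n$. Apply $e^{\lambda Z}\le1+\lambda Z+e^\lambda Z^2$, valid for $0\le Z\le1$, with $\lambda=\gamma\log j$. This gives
\[
 \PP\Bigl(\sum_{k\le n}Z_k>C_0+2/\gamma\Bigr)\lesssim j^{-2},
\]
and the first assertion follows. Now $E_j$ is a union of intervals of length $b$, and $|E_j|=b+\sum_{k\le n}\tau_k\wedge b$. This proves the second.

For the third, put $\rho'=\rho/K$ and $\ell=\lceil C_1\rho/L(b)\rceil$. By \eqref{eq:flat}, $\E[e^{-\tau_k/\rho'}\mid\G_{k-1}]\le1-cL(b)/\rho'$. Hence, for a large constant $C_1$,
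\[
 \PP(t_{i+\ell}-t_i\le\rho)\le\exp(K-c\ell L(b)/\rho')\le e^{-K}.
\]
As $\sum_jne^{-K}<\infty$, eventually no interval of length $\rho$ contains more than $\ell$ points of $R_j$. Then $\sigma_j^\flat\le\ell/(n\rho)\lesssim1/b$.
\end{proof}

\subsection{Pair correlations}
We next bound $\mathsf C_j(z)=\sum_x\sigma_j^\sharp(x)\sigma_j^\sharp(x+z)$. Near the origin it is controlled by the kernel $1/L$. Away from the origin there is cancellation.

\begin{lemma}\label{lem:corr}
Eventually, for all $z\in\Z$,
\[
 |\mathsf C_j(z)|\lesssim\frac{\one_{\{|z|\le b/\sqrt K\}}}{nL(|z|)}+\frac{K^{-1/5}}b\,\one_{E_j-E_j}(z).
\]
\end{lemma}
\begin{proof}
Let $\chi$ be the autocorrelation of $\delta_0-\phi$. It is even, has sum zero, and is supported in $(-\rho,\rho)$. Moreover $\|\chi\|_1\le4$ and $|\chi-\delta_0|\le3/\rho$. By Lemma~\ref{lem:renewal}, for all $v\in\Z$ and $h\in\mathcal D$,
\begin{equation}\label{eq:chiu}
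 \Bigl|\sum_xu_h(x)\chi(x-v)\Bigr|\lesssim\frac1{L(|v|)}\min\Bigl\{1,\Bigl(\frac\rho{1+|v|}\Bigr)^{3/4}\Bigr\}.
\end{equation}
Here the upper bound for $u_h$ is used when $|v|\le2\rho$, and the increment bound when $v>2\rho$. Put
\[
 P_i(z)=\sum_{1\le k<k'\le i}\chi(t_{k'}-t_k-z),\qquad\bar\Theta(z)=\sum_xu(x)\chi(x-z),\qquad L_z=L(|z|\wedge\rho).
\]
Then $n^2\mathsf C_j(z)=n\chi(z)+P_n(z)+P_n(-z)$. By \eqref{eq:poly}, \eqref{eq:flat} and \eqref{eq:chiu}, it suffices to prove that eventually
\begin{equation}\label{eq:goal}
 |P_n(z)-n\bar\Theta(z)|\le K^{-1/5}n/L_z\qquad\text{for all }|z|\le2n^4.
\end{equation}
Fix such a $z$. All exceptional probabilities below are $O(e^{-cj^2})$, so they can be summed over $z$ and $j$.

\emph{Step 1. Local counts.} Call an index $i$ \emph{regular} if $t_i\le n^4$ and
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item every interval of length $\lambda\ge1$ contains at most $j^2U(\lambda)$ of the points $t_1,\dots,t_i$;
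\item every interval of length $\rho$ contains at most $j^4U(\rho)/L_z$ points $t_k$ with $k\le i$ and $t_k-z\in\{t_1,\dots,t_{k-1}\}$.
\end{enumerate}
We use the following form of Khas'minskii's lemma. Let $\eta_k\in\{0,1\}$ be adapted, with $\E[\sum_{k>i}\eta_k\mid\G_i]\le B$ for all $i$. Then $\PP(\sum_k\eta_k\ge r\lceil2B\rceil)\le2^{-r}$. This is Markov's inequality applied at $r$ successive stopping times.

For an interval $I$ of length $\lambda$ and $\eta_k=\one_I(t_k)$, Lemma~\ref{lem:renewal} allows $B=CU(\lambda)$. There are only $O(n^8)$ intervals in $[0,n^4]$. So, outside an exceptional event, (W1) holds for every $i$ with $t_i\le n^4$.

Condition (W2) is vacuous unless $z\ge1$. Fix $I$ of length $\rho$, and count the points in (W2) up to the first index violating (W1). Condition on $\G_i$ for an earlier index $i$. The future points $t_k\in I$ whose partner $t_k-z$ also lies in the future have expected number $O(U(\rho)/L(z))$. Those whose partner is already known have expected number at most
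\[
 \sum_{l\le i}u_{h_i}(t_l+z-t_i)\one_I(t_l+z)\lesssim j^2\sum_{\lambda\le\rho\text{ dyadic}}\frac{U(\lambda)}{L(\lambda)}\lesssim j^2\frac{U(\rho)}{L(\rho)},
\]
by (W1). So we may take $B=Cj^2U(\rho)/L_z$. It follows that, outside an exceptional event, $t_n\le n^4$ implies that all $i\le n$ are regular.

Let $\iota$ be the minimum of $n$ and the first irregular index. For $i\le\iota$, both (W1) and (W2) hold with their bounds increased by one.

\emph{Step 2. A martingale.} The function $\Theta=\sum_{k\ge1}\chi(t_k-z)$ on $Y$ is bounded by $4$ and has integral $\bar\Theta(z)$. By \eqref{eq:mix},
\[
 M_i=\sum_{k\ge1}\bigl(\E[\Theta(F^ky)\mid\G_i]-\bar\Theta(z)\bigr)
\]
is a martingale with $M_0=0$, and the terms with $k>i$ contribute $O(1)$. Thus
\[
 M_i=P_i(z)-i\bar\Theta(z)+\Gamma_i+O(1),\qquad\Gamma_i=\sum_{k=1}^i\sum_xu_{h_i}(x)\chi(x-v_k),\quad v_k=z+t_k-t_i.
\]
Let $i\le\iota$, and apply \eqref{eq:chiu}. The points with $|v_k|\le b$ are counted dyadically by (W1), and there are at most $n$ others. We obtain
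\[
 |\Gamma_i|\lesssim j^2\sum_{\lambda\le b\text{ dyadic}}\frac{U(\lambda)}{L(\lambda)}\Bigl(\frac\rho\lambda\Bigr)^{3/4}+\frac{nK^{-3/4}}{L(b)}\lesssim\frac{j^2K^{-3/4}n}{L(b)}.
\]

\emph{Step 3. Spatial blocks.} Define stopping times by $\iota_0=0$ and
\[
 \iota_{r+1}=\iota\wedge\min\{i:t_i\ge t_{\iota_r}+\rho\}.
\]
By (W1), the block $(\iota_r,\iota_{r+1}]$ contains $O(j^2U(\rho))$ indices, and for each of them
\[
 |P_i(z)-P_{i-1}(z)|\le\one_{\{t_1,\dots,t_{i-1}\}}(t_i-z)+Cj^2/L(\rho).
\]
Now use (W2), the bound $|\bar\Theta(z)|\lesssim1/L_z$, and $U(\rho)\lesssim n/K$. They give
\[
 |M_{\iota_{r+1}}-M_{\iota_r}|\le B_1:=Cj^4K^{-3/4}n/L_z.
\]
Every block ending before $\iota$ contributes at least $\rho$ to $\sum_{k\le n}\tau_k\wedge b$. By Lemma~\ref{lem:coarse}, eventually $\iota_r=\iota$ for $r=\lceil CK\rceil$. For this $r$, Azuma's inequality gives $|M_{\iota_r}|\le j\sqrt KB_1$ outside an exceptional event. Therefore, eventually,
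\[
 |P_n(z)-n\bar\Theta(z)|\lesssim j^5K^{-1/4}n/L_z
\]
for all $|z|\le2n^4$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{A uniform capacity estimate}
Put
\[
 k_j(z)=\frac{\one_{\{|z|\le b_j\}}}{L(|z|)}.
\]
The next lemma bounds the set of starting points from which $R_j$ reaches a region of large potential. The function $f$ is allowed to depend on $y$.

\begin{lemma}\label{lem:cap}
Eventually, for every finitely supported $f:\Z\to[0,\infty)$,
\[
 \bigl|\{k_j*f\ge2^j\}-R_j\bigr|\lesssim\|f\|_1.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. Boundedly many ranges of scales.} Let $s_*$ be the largest integer with $\gamma(s_*+1)/2<1$. Put $d_s=\lceil b\exp(-j^{\gamma(s+1)/2})\rceil$ for $1\le s\le s_*$, and $d_{s_*+1}=1$. Since $d_1=\rho$, \eqref{eq:flat} gives
\[
 k_j\lesssim k^{(0)}+\sum_{s=1}^{s_*}k^{(s)},\qquad k^{(0)}(z)=\frac{\one_{\{|z|\le b\}}}{L(b)},\qquad k^{(s)}(z)=\frac{\one_{\{|z|\le d_s\}}}{L(\max\{|z|,d_{s+1}\})}.
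\]
By homogeneity in $f$, it is enough to prove the assertion for each $k^{(s)}$. By Lemma~\ref{lem:coarse},
\begin{equation}\label{eq:cover}
 |I-R_j|\lesssim b\quad\text{for every interval $I$ of length at most }b.
\end{equation}
Tile $\Z$ by intervals of length $b$. A tile meeting $\{k^{(0)}*f\ge n\}$ has $\sum_{3I}f\gtrsim b$. There are $O(\|f\|_1/b)$ such tiles, so \eqref{eq:cover} settles the case $s=0$.

Fix $s\ge1$, and write $k=k^{(s)}$, $D=d_s$, $d=d_{s+1}$ and $Q=L(b)/L(d)$. The scales were chosen so that, by \eqref{eq:slow}, $\log Q\lesssim j^{-\gamma/2}\log(b/D)$. Hence
\begin{equation}\label{eq:room}
 Q=(b/D)^{o(1)},\qquad j=(b/D)^{o(1)}.
\end{equation}

\emph{Step 2. Reduction to few sets.} Tile $\Z$ by intervals $I$ of length $D$, and put $f_I=f\one_{3I}$. It suffices to show that $A=I\cap\{k*f_I\ge n\}$ satisfies $|A-R_j|\lesssim\|f_I\|_1$. By translation we may take $I=[0,D)$, and by \eqref{eq:cover} we may assume $\|f_I\|_1<b$.

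Put $m_0=nL(d)/4$. Let $\pi:3I\to\N\cup\{0\}$ be the measure whose distribution function is the integer part of the distribution function of $f_I/m_0$. Its mass $q$ satisfies $q\le\|f_I\|_1/m_0\le8Q$. The kernel $k$ has total variation $2/L(d)$, so summation by parts gives $|k*f_I-m_0k*\pi|\le n/2$. Thus
\[
 A\subset A_\pi:=\{v\in I:k*\pi(v)\ge2/L(d)\}.
\]
There are at most $(3D+1)^{8Q}\le e^{CQj}$ possible measures $\pi$. It remains to prove that eventually all those with $q\ge1$ satisfy
\begin{equation}\label{eq:pigoal}
 |A_\pi-R_j|\lesssim nqL(d).
\end{equation}

\emph{Step 3. The expected size for one $\pi$.} Let $\ell=\lceil U(D)\rceil$ and $R'=\{t_1,\dots,t_\ell\}$. We claim that
\begin{equation}\label{eq:annealed}
 \E|A_\pi-R'|\lesssim\ell qL(d).
\end{equation}
By the lower bound in Lemma~\ref{lem:renewal}, we can write $A_\pi=A^+\cup A^-$, where
\begin{equation}\label{eq:onesided}
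 \sum_{z\ge0}u(z+x_0)\pi(v\pm z)\gtrsim1/L(d)\qquad(v\in A^\pm).
\end{equation}
Let $\ell'=\#\{i\ge1:t_i\le t_\ell+2D+x_0\}$. Then $\E\ell'\lesssim\ell$, and $\{i\le\ell'\}\in\G_i$.

Fix $x\in\Z$, and condition at the first $i\le\ell$, if there is one, with $x+t_i\in A^+$. By \eqref{eq:onesided},
\[
 \E\sum_{l=1}^{\ell'}\pi(x+t_l-x_0)\gtrsim\frac{\PP(x\in A^+-R')}{L(d)}.
\]
Summing over $x$ turns the left side into $q\,\E\ell'$. This proves the claim for $A^+$.

For $v\in A^-$, let $\mathsf e(v)=\PP(v+t_l\notin A^-\text{ for all }l\ge1)$. If $x\in A^--R'$, then the last visit of $(x+t_i)$ to $A^-$ takes place at some index $i\le\ell'$ and some point $v$, and the pair $(i,v)$ determines $x$. Conditioning on $\G_i$, we find
\[
 \E|A^--R'|\lesssim\E\ell'\sum_{v\in A^-}\mathsf e(v).
\]
For fixed $x$, the events that the last visit is at $v$ are disjoint. They have probability at least $C_0^{-1}u(v-x)\mathsf e(v)$. So $\sum_vu(v-x)\mathsf e(v)\le C_0$. Multiply by $\pi(x+x_0)$, sum over $x$, and use \eqref{eq:onesided}. This gives $\sum_v\mathsf e(v)\lesssim qL(d)$, and \eqref{eq:annealed} follows.

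\emph{Step 4. Concentration.} Put $N=\lceil n/\ell\rceil$, $\delta=L(d)/L(D)\in[1/Q,1]$, and
\[
 Z_r=D^{-1}\bigl|A_\pi-\{t_i:(r-1)\ell<i\le r\ell\}\bigr|\qquad(1\le r\le N).
\]
Condition on $\G_{(r-1)\ell}$. By \eqref{eq:annealed}, $Z_r$ has mean $O(q\delta)$. Since $A_\pi\subset I$, we also have $Z_r\le1+D^{-1}\sum_i\tau_i\wedge D$, the sum being over the $r$th block. Hence $e^{Z_r}$ has mean at most $e(1+C/U(D))^\ell\lesssim1$. The inequality $e^{\delta Z}\le1+\delta Z+\delta^2e^Z$ now shows that $e^{\delta Z_r}$ has conditional mean at most $\exp(C_2q\delta^2)$. Therefore
\[
 \PP\Bigl(\sum_{r\le N}Z_r>(C_2+1)q\delta N\Bigr)\le e^{-\delta^2N}\le\exp\Bigl(-\frac{b}{4DQ^3}\Bigr).
\]
By \eqref{eq:room}, this remains summable in $j$ after multiplication by $e^{CQj}$. Finally, $|A_\pi-R_j|\le D\sum_rZ_r$ and $D\delta N\lesssim nL(d)$. This proves \eqref{eq:pigoal}.
\end{proof}

\section{Maximal inequalities and pointwise convergence}\label{sec:max}
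\subsection{Decomposition by potential}
The three lemmas of Section~\ref{sec:geom} imply the weak-type inequality by a deterministic argument. The decomposition below is a weighted version of the peeling of a graph into dense subgraphs.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:D}. For almost every $y$ there is $C_y<\infty$ such that
\[
 \Bigl|\Bigl\{x\in\Z:\sup_{n\ge1}\frac1n\sum_{k=1}^n|f(x+t_k)|>\lambda\Bigr\}\Bigr|\le\frac{C_y}\lambda\|f\|_1\qquad(f\in\ell^1(\Z),\ \lambda>0).
\]
\end{theorem}
\begin{proof}
Fix $y$ and $j_0\ge1$ such that Lemmas~\ref{lem:coarse}--\ref{lem:cap} hold for $j\ge j_0$. The averages with $n\le2^{j_0}$ are bounded on $\ell^1$, and every other average is at most $2\sigma_j|f|$ for some $j>j_0$. By homogeneity and monotone convergence, it suffices to show that
\begin{equation}\label{eq:weakgoal}
 \bigl|\bigl\{\sup_{j>j_0}\sigma_jf>2\bigr\}\bigr|\lesssim\|f\|_1
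\end{equation}
for finitely supported $f\ge0$.

\emph{Step 1. The coarse part.} We use Tempelman's covering argument \cite{Tempelman}. If $\sigma_j^\flat f(x)>1$ for some $j=j(x)>j_0$, then $\sum_{x+E_j}f\gtrsim b_j$. Running through these finitely many points in order of decreasing $j(x)$, select a maximal disjoint family of the sets $x+E_{j(x)}$. Since the sets $E_j$ increase, every such point lies in $x+E_{j(x)}-E_{j(x)}$ for a selected $x$. As $|E_j-E_j|\lesssim b_j$,
\begin{equation}\label{eq:temp}
 \bigl|\bigl\{\sup_{j>j_0}\sigma_j^\flat f>1\bigr\}\bigr|\lesssim\|f\|_1.
\end{equation}

\emph{Step 2. The decomposition.} Call $A\subset\Z$ \emph{$j$-heavy} if $k_j*(f\one_A)\ge2^j$ on $A$. A union of $j$-heavy sets is $j$-heavy. Choose $J>j_0$ with $2^J>\|f\|_1$, and let $V_J$ be the support of $f$. For $j=J,J-1,\dots,j_0+1$, let $A_j$ be the largest $j$-heavy subset of $V_j$, and put $V_{j-1}=V_j\setminus A_j$. Finally let $A_{j_0}=V_{j_0}$. Since $k_J\le1$, the set $A_J$ is empty. Thus $f=\sum_{j_0\le\kappa<J}f_\kappa$, where $f_\kappa=f\one_{A_\kappa}$.

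By Lemma~\ref{lem:cap}, applied to each $f_\kappa$, the set
\[
 \mathcal X=\bigcup_{\kappa>j_0}(A_\kappa-R_\kappa)
\]
has $|\mathcal X|\lesssim\sum_\kappa\|f_\kappa\|_1=\|f\|_1$. If $x\notin\mathcal X$ and $\kappa\ge j>j_0$, then $\sigma_jf_\kappa(x)=0$, because $R_j\subset R_\kappa$. Consequently
\begin{equation}\label{eq:split}
 \sigma_jf(x)\le\sigma_j^\flat f(x)+\Bigl|\sum_{\kappa<j}\sigma_j^\sharp f_\kappa(x)\Bigr|\qquad(x\notin\mathcal X).
\end{equation}

\emph{Step 3. Energy.} By the maximality of $A_{\kappa+1}$, no nonempty subset of $A_\kappa$ is $(\kappa+1)$-heavy. We may therefore delete the points of $A_\kappa$ one at a time, each having potential less than $2^{\kappa+1}$ from the points still present. Since $k_{\kappa+1}$ is even,
\begin{equation}\label{eq:energy}
 \sum_{v,v'}k_{\kappa+1}(v-v')f_\kappa(v)f_\kappa(v')\le2^{\kappa+2}\|f_\kappa\|_1.
\end{equation}
Tile $\Z$ by intervals $I$ of length $b_{\kappa+1}$. Then \eqref{eq:energy} gives $\sum_I(\sum_If_\kappa)^2\lesssim b_{\kappa+1}\|f_\kappa\|_1$. By the Cauchy--Schwarz inequality, every interval $H$ of length at least $b_{\kappa+1}$ satisfies
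\begin{equation}\label{eq:window}
 \sum_{v-v'\in H}f_\kappa(v)f_\kappa(v')\lesssim|H|\,\|f_\kappa\|_1.
\end{equation}

\emph{Step 4. The oscillating part.} For $j>\kappa$, apply Lemma~\ref{lem:corr} to
\[
 \|\sigma_j^\sharp f_\kappa\|_2^2=\sum_{v,v'}\mathsf C_j(v-v')f_\kappa(v)f_\kappa(v').
\]
In the first term of that lemma, the pairs with $|v-v'|\le b_{\kappa+1}$ contribute $O(2^{\kappa-j})\|f_\kappa\|_1$, by \eqref{eq:energy}. The remaining pairs are summed dyadically using \eqref{eq:window}. They contribute at most a constant times
\[
 n^{-1}U(b/\sqrt K)\|f_\kappa\|_1\lesssim K^{-1/2}\|f_\kappa\|_1.
\]
The second term contributes $O(K^{-1/5})\|f_\kappa\|_1$, by \eqref{eq:window} and Lemma~\ref{lem:coarse}. Hence
\[
 \|\sigma_j^\sharp f_\kappa\|_2^2\lesssim\bigl(2^{\kappa-j}+e^{-j^\gamma/5}\bigr)\|f_\kappa\|_1.
\]
It follows that
\[
 \sum_{j>j_0}\Bigl\|\sum_{\kappa<j}\sigma_j^\sharp f_\kappa\Bigr\|_2^2\lesssim\sum_\kappa\sum_{j>\kappa}(j-\kappa)^2\|\sigma_j^\sharp f_\kappa\|_2^2\lesssim\|f\|_1.
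\]
Chebyshev's inequality, \eqref{eq:temp} and \eqref{eq:split} now give \eqref{eq:weakgoal}.
\end{proof}

\subsection{Logarithmic averages}
For logarithmic averages, a whole range of scales $j\asymp s$ carries bounded total weight. The usual Calder\'on--Zygmund decomposition is then enough.

\begin{theorem}\label{thm:weaklog}
Assume only that $\int\tau^\eta\,dm<\infty$ for some $\eta>0$. For almost every $y$, the operator
\[
 f\longmapsto\sup_{n\ge2}\frac1{\log n}\sum_{k=1}^n\frac{|f(\cdot+t_k)|}k
\]
is of weak type $(1,1)$ on $\Z$.
\end{theorem}
\begin{proof}
Again let $\sigma_j$ be the uniform measure on $\{t_1,\dots,t_{2^j}\}$. Choose $j_0\ge1$ so that \eqref{eq:poly} and Lemma~\ref{lem:fourier}, with $w=1$ and $n=2^j$, hold for $j\ge j_0$. Then
\begin{equation}\label{eq:decay}
 |\widehat\sigma_j(\xi)|\le\min\{1,2^{-j/3}\|\xi\|^{-2}\}\le2^{-j/6}\|\xi\|^{-1}.
\end{equation}
Apart from finitely many operators bounded on $\ell^1$, it suffices to treat $\sup_JJ^{-1}\sum_{j=j_0}^J\sigma_jf$ for finitely supported $f\ge0$.

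Decompose $f$ at height one as $f=f_*+\sum_If_I$. Here $|f_*|\le2$, the $I$ are disjoint dyadic intervals with $\sum|I|\le\|f\|_1$, and $f_I$ is supported in $I$, has sum zero, and satisfies $\|f_I\|_1\le4|I|$. The averages of $f_*$ are at most $2$. Put $f^s=\sum_{|I|=2^s}f_I$, and consider three ranges of $j$.

If $q_0j\le s$, then $\sigma_jf^s$ is supported in $\bigcup3I$, a set of size at most $3\|f\|_1$. The terms with $s/q_0<j\le12s$ are dominated by
\[
 \sum_s\sum_{s/q_0<j\le12s}j^{-1}|\sigma_jf^s|,
\]
which has $\ell^1$ norm $O(\|f\|_1)$. For $j>12s$, write $f^s(x)=G^s(x)-G^s(x-1)$, where $G^s$ is supported in the intervals of length $2^s$ and $|G^s|\le2^{s+2}$. By \eqref{eq:decay},
\[
 \|\sigma_jf^s\|_2\lesssim2^{-j/6}\|G^s\|_2\lesssim2^{s-j/6}\|f\|_1^{1/2}.
\]
So $\sum_s\sum_{j>12s}|\sigma_jf^s|$ has $\ell^2$ norm $O(\|f\|_1^{1/2})$. Chebyshev's inequality completes the proof.
\end{proof}

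\subsection{Convergence}
By Calder\'on's transference principle \cite{Calderon}, a weak-type inequality on $\Z$ for a family of such averages holds in every measure-preserving system. The set of $y$ in Theorems~\ref{thm:weak} and~\ref{thm:weaklog} thus serves for all systems $S$.

\begin{proof}[Proof of Theorems~\ref{main:good} and~\ref{main:log}]
For a function $w$ on $Y$, put
\[
 A_n^wg=\frac1n\sum_{k=1}^nw(F^ky)\,g\circ S^{t_k}.
\]
We claim that, almost everywhere,
\begin{equation}\label{eq:limit}
 A_n^wg\longrightarrow\int w\,dm\cdot\E_\nu(g\mid\mathcal I).
\end{equation}
Take $y$ satisfying Lemma~\ref{lem:fourier} and Birkhoff's theorem for all cylinder indicators $w$ and for $w=1$. For these $w$, the claim is clear when $g$ is invariant. Let $g=g_0-2g_0\circ S+g_0\circ S^2$ with $g_0$ bounded. Von Neumann's inequality for the Koopman isometry and Lemma~\ref{lem:fourier} give $\|A_n^wg\|_2\lesssim n^{-1/3}\|g_0\|_2$. Hence $A_n^wg\to0$ almost everywhere along the squares, and so along all $n$, since $g$ is bounded. These two kinds of functions span a dense subspace of $L^1(\nu)$. Ordinary convergence implies logarithmic convergence, so Theorem~\ref{thm:weaklog} proves Theorem~\ref{main:log}.

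Under \eqref{eq:D}, Theorem~\ref{thm:weak} extends \eqref{eq:limit} to all $g\in L^1(\nu)$. In particular, $R(y,Y)$ is $L^1$-good. Next let $w\in L^1(m)$. Choose finite combinations $w_i$ of cylinder indicators converging to $w$ in $L^1(m)$, and take $y$ satisfying Birkhoff's theorem for every $|w-w_i|$. This gives \eqref{eq:limit} for bounded $g$. If $w$ is bounded, Theorem~\ref{thm:weak} extends it to $g\in L^1(\nu)$. This covers \eqref{eq:ratio} for bounded $f$ vanishing outside $Y$.

Finally let $f\in L^1(\mu)$ and $g\in L^\infty(\nu)$. On $Y$, define $w_l=(f\circ T^l)\one_{\{\tau>l\}}$ for $l\ge0$, and $\bar w=\sum_l|w_l|$. By Kac's formula, $\bar w\in L^1(m)$ and $\sum_l\int w_l\,dm=\int f\,d\mu$. For $t_n\le t<t_{n+1}$, the ratio \eqref{eq:ratio} equals
\[
 \sum_{l\ge0}A_n^{w_l}(g\circ S^l)(\omega)+O\bigl(n^{-1}(\bar w(y)+\bar w(F^ny))\|g\|_\infty\bigr).
\]
By Birkhoff's theorem the error tends to zero, and the terms with $l>M$ contribute at most $\|g\|_\infty\sum_{l>M}\|w_l\|_1$ in the limit. Apply \eqref{eq:limit} to the other terms and let $M\to\infty$.
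\end{proof}

\section{The sweeping-out regime}\label{sec:sweep}
Under \eqref{eq:div}, arbitrarily many long excursions occur at a common scale. The averages then behave like moving averages that violate the cone condition of Bellow, Jones and Rosenblatt \cite{BJR}.

\begin{lemma}\label{lem:config}
Assume \eqref{eq:div}, and fix integers $q\ge1$ and $M\ge3$. Almost surely there are arbitrarily large integers $N$, each with an integer $\lambda$, such that $n_i=M^iN$ satisfy
\begin{equation}\label{eq:config}
 t_{2n_{i-1}}-t_{n_{i-1}}>\lambda,\qquad t_{n_i}-t_{2n_{i-1}}<\lambda\qquad(1\le i\le q).
\end{equation}
\end{lemma}
\begin{proof}
For large $\lambda$ put $N=\lfloor U(\lambda)/(2C_0M^q)\rfloor$. Constants may depend on $q$ and $M$. Given the past, one of the $n_{i-1}$ excursions in the first condition exceeds $\lambda$ with probability at least
\[
 1-\bigl(1-C_0^{-1}m(\tau>\lambda)\bigr)^N\gtrsim U(\lambda)\,m(\tau>\lambda)=\eps(\lambda).
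\]
By Markov's inequality for $\sum\tau_k\wedge\lambda$, the second condition fails with conditional probability at most $C_0n_q/U(\lambda)\le1/2$. So the event \eqref{eq:config} lies in $\G_{n_q}$ and has probability $\gtrsim\eps(\lambda)^q$ given $\G_{n_0}$.

There are integers $\lambda_r$ with $U(\lambda_{r+1})\ge2M^qU(\lambda_r)$ and $\sum_r\eps(\lambda_r)^q=\infty$. To see this, note that $\eps(t)\le2\eps(s)$ for $s\le t\le2s$. If $\limsup\eps>0$, the choice is immediate. Otherwise $U(2t)/U(t)\to2$, and \eqref{eq:div} gives $\sum_i\eps(2^i)^q=\infty$. We then take $\lambda=2^i$ with $i$ in a suitable arithmetic progression. The index ranges $(n_0,n_q]$ for different $\lambda_r$ are disjoint, so the conditional Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:bad}]
By Hopf's ratio theorem, the number of visits to $Y'$ up to time $t_k$ is almost surely asymptotic to $\mu(Y')k$. Fix $y$ with this property and satisfying Lemma~\ref{lem:config} for all $q,M$. Let $A_n$ be the averages \eqref{eq:avg} along $R(y,Y')$, in an invertible aperiodic system.

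Given $0<\delta<1$ and $n_*$, choose $M>3/\delta$ and $q$ with $(1-\delta)^q<\delta$. Take \eqref{eq:config} with $N$ large, and put $x_i=t_{2n_{i-1}}$. Then $x_{i+1}-x_i>\lambda$. For each $i$ there are at least $n_*$ visits to $Y'$ up to time $t_{n_i}$, and a proportion greater than $1-\delta$ of them lie in $[x_i,x_i+\lambda)$.

Take a Rokhlin tower of height at least $(x_q+2\lambda)/\delta$ and measure at least $1-\delta$. Group its levels into consecutive cells of $\lambda$ levels. Select each cell independently with probability $\delta$, and let $B$ be the union of the selected cells and their successors. The expected value of $\nu(B)$ is at most $2\delta$. Suppose that $\omega$ lies in the tower, below the top $x_q+2\lambda$ levels. The points $S^{x_i}\omega$ then lie in $q$ different cells. If the $i$th is selected, then $S^t\omega\in B$ for all $t\in[x_i,x_i+\lambda)$. Taking expectations, some selection satisfies
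\[
 \nu(B)+\nu\bigl(\sup_{n\ge n_*}A_n\one_B\le1-\delta\bigr)\le5\delta.
\]

We finish with the category argument of \cite{dJR}. For any $\delta'>0$ and $n_*$, the sets $B'$ with $\nu(\sup_{n\ge n_*}A_n\one_{B'}>1-\delta')>1-\delta'$ form an open subset of the measure algebra. It is dense, since any set can be enlarged by a set $B$ as above with $\delta$ small. Complementation is a homeomorphism. So a residual family of sets, which contains sets of arbitrarily small measure, has upper limit one and lower limit zero almost everywhere.

For the last assertion, let $\eps$ be comparable to a monotone function, and suppose that \eqref{eq:div} fails for some $r$. Then $\eps(t)^r\log t$ is bounded, which is \eqref{eq:D}.
\end{proof}

\section{Intermittent maps and Hausdorff dimension}\label{sec:dim}
\subsection{Pomeau--Manneville maps and continued fractions}
For $\alpha>0$, let $T_\alpha(x)=x(1+2^\alpha x^\alpha)$ on $[0,\frac12)$ and $T_\alpha(x)=2x-1$ on $Y=[\frac12,1]$. This map is conservative and ergodic for an invariant measure equivalent to Lebesgue measure, which is infinite exactly when $\alpha\ge1$. Its first-return map satisfies (GM), with $m(\tau>t)\asymp t^{-1/\alpha}$ \cite{Aaronson,LSV,Young}. The Gauss map with the Gauss measure also satisfies (GM), and the tower over it with roof the first partial quotient has $m(\tau>t)\asymp1/t$.

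\begin{corollary}\label{cor:pm}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For Lebesgue almost every $y\in Y$, the return times under $T_\alpha$ are $L^1$-good if $\alpha\le1$ and strongly sweeping out if $\alpha>1$. For every $\alpha$, their logarithmic averages converge almost everywhere, in every probability-preserving system and for every integrable function.
\item For Lebesgue almost every $x=[0;a_1,a_2,\dots]$, the sequence $(a_1+\dots+a_k)_{k\ge1}$ has density zero and is $L^1$-good.
\end{enumerate}
\end{corollary}
\begin{proof}
For the tail $t^{-1/\alpha}$, the function $\eps(t)$ is comparable to $t^{1-1/\alpha}$, $1/\log t$ or $1$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Apply Theorems~\ref{main:good}--\ref{main:log}.
\end{proof}

The case $\alpha<1$ of the first statement is Bourgain's theorem.

\subsection{Good and sweeping-out orbits in one spectrum level}
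For $E\subset\N$ and $0\le\theta\le1$, let
\[
 \mathcal H_N^{s,\theta}(E)=\sum_{n\ge N}\inf\sum_i(r_i/2^n)^s,
\]
where the infimum runs over covers of $E\cap[2^{n-1},2^n)$ by balls centred in this shell, with radii $1\le r_i\le2^{n-N\theta}$. The lower and upper macroscopic intermediate dimensions \cite{LX} are the infima of those $s$ for which the lower, respectively upper, limit of $N^{-1}\log\mathcal H_N^{s,\theta}(E)$ is at most zero. They never exceed one. For $s<1$, the $n$th summand is at least $\#(E\cap[2^{n-1},2^n))/(3\cdot2^n)$. Hence they all equal one when $\sum_{t\in E}1/t=\infty$.

We use one consequence of (G1) and (G2), proved in \cite[Lemma~3.2]{Li}. For each $0<s<\dim_H\Lambda$ there are a finite family $\mathcal B$ of words and $b_*>0$ such that the intervals $\psi_B(Y)$, $B\in\mathcal B$, are pairwise disjoint, $\inf|\psi_B'|\ge e^{-b_*}$, and $\log\#\mathcal B>sb_*$.

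\begin{proof}[Proof of Theorem~\ref{main:dim}]
Fix $s$ and $\mathcal B$ as above. Let $(p_n)$ be one of two probability vectors: either $p_n=1/(n(n+1))$, or the vector which gives $n=2^{2^i}$, $i\ge1$, a mass proportional to $2^i/n$. Form a random itinerary $B_1V_1B_2V_2\cdots$ from independent words. Each $B_i$ is uniform in $\mathcal B$. Each $V_i$ is empty with probability $1-\eta$, and is the single letter $n$ with probability $\eta p_n$.

The pairs $(B_i,V_i)$ form a Bernoulli shift. Give it the roof $\tau$ equal to the sum of the letters of $B_1V_1$. The resulting tower satisfies (GM). For both vectors $L(t)\asymp\log t$ as $t\to\infty$. For the first, $\eps(t)\asymp1/\log t$. For the second, $\eps(\frac122^{2^i})$ is bounded below, so \eqref{eq:div} holds.

The return times of the coded point are the times $t_k+l$, where $l$ runs over the proper partial sums of the letters of $B_{k+1}V_{k+1}$, including zero. These offsets $l$ are uniformly bounded. The return times are thus the visits of the tower to a set of finite measure. For the second vector they are almost surely strongly sweeping out, by Theorem~\ref{main:bad}. For the first, apply Theorem~\ref{main:good} to $g\circ S^l$ and the indicator of the event that the offset $l$ occurs, and sum over $l$. This gives convergence at the times $t_k$ for all $g\in L^1$. Convergence at intermediate times follows by monotonicity for $g\ge0$. So the return times are almost surely $L^1$-good.

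The coded point almost surely belongs to $\mathscr E$. Its frequency is zero because $\tau$ has infinite mean. By Markov's inequality for the truncated sum, the events $\{t_{2^j}\le Cj2^j\}$ have probability at least $1/2$. Therefore $\sum_j2^j/t_{2^j}$ has infinite integral over every event of probability greater than $3/4$, and so it diverges with positive probability. By the zero--one law, $\sum_k1/t_k=\infty$ almost surely.

Put $\Gamma(V)=-\log\inf|\psi_V'|$, with $\Gamma=0$ on the empty word. Since $\delta<1$, the sum $H=\sum_np_n\Gamma(n)$ is finite. By Fubini's theorem we can fix $(V_i)$ such that $\sum_{i\le k}\Gamma(V_i)=\eta Hk+o(k)$ and the preceding conclusions hold for almost every $(B_i)$. Let $g_0$ be the least distance between the intervals $\psi_B(Y)$. By the mean value theorem, two itineraries which differ among $B_1,\dots,B_k$ code points at distance at least
\[
 r_k=g_0\exp\Bigl(-kb_*-\sum_{i\le k}\Gamma(V_i)\Bigr).
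\]
So for the law of the coded point, every ball of radius $r_k/3$ has measure at most $(\#\mathcal B)^{-k}$. Since $-\log r_k\sim k(b_*+\eta H)$, the mass distribution principle gives dimension at least $\log\#\mathcal B/(b_*+\eta H)$. Let $\eta\downarrow0$ and then $s\uparrow\dim_H\Lambda$.
\end{proof}

\begin{remark}
Theorems~\ref{main:good} and~\ref{main:bad} do not cover every tail. If $\eps$ oscillates strongly, both \eqref{eq:D} and \eqref{eq:div} can fail. The first step of Lemma~\ref{lem:cap} may then require an unbounded number of ranges, and we have not determined whether the $L^1$ theorem holds in that case.
\end{remark}

\end{document}
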